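\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Lie}{{\rm Lie}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title[Root heights, small bases and the intersection number]{Root heights, small bases and \\ the intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite almost simple group $G$, let $\alpha(G)$ be the least number of maximal subgroups with trivial intersection, and define $\beta(G)$ in the same way using conjugate maximal subgroups. Burness, Garonzi and Lucchini proved that both numbers are at most $4$ and determined when equality holds. We give a short constructive proof of their theorem. The main step is a single construction of a base of size three for most groups of Lie type, classical and exceptional alike, in which a point stabiliser is defined by the roots whose height is divisible by a suitable prime. No fixed point ratio estimates are needed, and base sizes are quoted from the literature only for the sporadic groups and six other small socles.
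\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite almost simple group with socle $G_0$ and let $H$ be a core-free maximal subgroup, so that $G$ acts faithfully and primitively on $G/H$. A \emph{base} for this action is a set of points that only the identity fixes pointwise. The least size of a base is written $b(G,H)$; it is also the least number of conjugates of $H$ with trivial intersection. As the Frattini subgroup of $G$ is trivial, the \emph{intersection number} and the \emph{base number} of $G$ take the form
\begin{align*}
\alpha(G) & = \min\{ m \,:\, H_1 \cap \cdots \cap H_m = 1 \mbox{ for some maximal subgroups $H_i$ of $G$}\}, \\
\beta(G) & = \min\{ b(G,H) \,:\, \mbox{$H$ is maximal and core-free in $G$}\}.
\end{align*}
Note that $\alpha(G) \leqs \beta(G)$.

Burness, Garonzi and Lucchini obtained sharp bounds on these invariants, first for simple groups in \cite{BGL1} and then for all almost simple groups in \cite[Theorem 1]{BGL2}. The purpose of this paper is to give a simpler proof of the latter result.

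\begin{theorem}[Burness, Garonzi and Lucchini]\label{t:main}
Every finite almost simple group $G$ with socle $G_0$ satisfies $\alpha(G) \leqs \beta(G) \leqs 4$. Moreover,
\begin{itemize}
\item[{\rm (i)}] $\alpha(G) = 4$ if and only if $G \cong {\rm U}_4(2).2$;
\item[{\rm (ii)}] $\beta(G) = 4$ if and only if $G \cong S_6$ or $G_0 \cong {\rm U}_4(2)$.
\end{itemize}
\end{theorem}

The proof in \cite{BGL2}, which is the only one we know of, proceeds family by family. It combines fixed point ratio estimates and machine computations with the results of \cite{BGL1} and with base size theorems for several infinite classes of stabilisers. These include soluble subgroups, field extension subgroups of classical groups, maximal rank subgroups of exceptional groups and primitive subgroups of symmetric groups.

We replace most of this by one construction. Suppose $G_0$ is of Lie type, fix a prime $k$ (usually $k=2$) and let $\bar{M}$ be the subsystem subgroup of the ambient algebraic group defined by the roots of height divisible by $k$. If $x$ is a regular unipotent element of the standard Borel subgroup, then this Borel subgroup can be recovered from $\bar{M}$ and $\bar{M}^x$. A third conjugate $\bar{M}^y$ recovers the opposite Borel subgroup. An automorphism fixing all three conjugates is then a product of diagonal, field and graph automorphisms in standard form, and it is easy to choose $x$ and $y$ so that only the identity remains. This gives the following result, where the notation for groups and types of subgroups follows \cite{KL}.

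\begin{theorem}\label{t:lie}
Let $G$ be an almost simple group whose socle $G_0$ appears in Table \ref{tab:main}. Then $G$ has a core-free maximal subgroup $H$ of the indicated type with $b(G,H) \leqs 3$.
\end{theorem}

\begin{table}[ht]
{\small
\[
\begin{array}{llll} \hline
G_0 & k & \mbox{Type of $H$} & \mbox{Conditions} \\ \hline
{\rm L}_n(q) & k(n) & {\rm GL}_{n/k}(q) \wr S_k & \mbox{$q \ne 5,7,9,11$ if $n=2$; $q \geqs 4$ if $n=4$;} \\
& & & \mbox{$q \geqs 5$ if $n$ is an odd prime} \\
{\rm U}_{2m+1}(q) & 2 & {\rm GU}_m(q) \perp {\rm GU}_{m+1}(q) & m \geqs 1 \\
{\rm U}_{2m}(q) & 2 & {\rm GL}_m(q^2).2 & \mbox{$m \geqs 2$; $q \geqs 4$ if $m=2$} \\
{\rm PSp}_{2m}(q) & 2 & {\rm GL}_m(q).2 & \mbox{$q$ odd, $m \geqs 2$, $(m,q) \ne (2,3)$} \\
\Omega_{2m+1}(q) & 2 & O_a^{+}(q) \perp O_{2m+1-a}(q) & \mbox{$q$ odd, $m \geqs 3$} \\
{\rm P\Omega}_{2m}^{\varepsilon}(q) & 2 & O_a^{\varepsilon}(q) \perp O_{2m-a}^{+}(q) & \mbox{$m \geqs 4$; $m$ odd if $\varepsilon=+$} \\
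{\rm P\Omega}_{2m}^{+}(q) & 2 & O_m^{+}(q) \wr S_2 & \mbox{$m \geqs 4$ even, $(m,q) \ne (4,2)$} \\
{}^2B_2(q) & 5 & D_{2(q-1)} & q \geqs 8 \\
{}^2G_2(q) & 2 & 2 \times {\rm L}_2(q) & q \geqs 27 \\
G_2(q) & 2 & {\rm L}_2(q)^2 & q \geqs 3 \\
{}^3D_4(q) & 2 & {\rm L}_2(q) \times {\rm L}_2(q^3) & \\
F_4(q) & 3 & {\rm L}_3(q)^2 & \\
E_6^{\varepsilon}(q) & 2 & {\rm L}_2(q) \times {\rm L}_6^{\varepsilon}(q) & \\
E_7(q) & 2 & {\rm L}_8(q) & \\
E_8(q) & 2 & {\rm P\Omega}_{16}^{+}(q) & \\ \hline
\end{array}
\]}
\caption{The actions in Theorem \ref{t:lie}; here $k(n)$ is the least prime divisor of $n$ and $a = 2\lceil m/2 \rceil$}
\label{tab:main}
\end{table}

We prove Theorem \ref{t:lie} in Section \ref{s:lie}. The infinite families it omits are the alternating groups, the symplectic groups and the groups ${}^2F_4(q)$ in characteristic $2$, and ${\rm L}_n(q)$ with $n$ prime and $q \leqs 4$. Explicit bases for these are given in Section \ref{s:as}, where we also treat the exceptions in Theorem \ref{t:main} by hand.

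\begin{remk}\label{r:input}
Like \cite{BGL2}, we use the classification of finite simple groups and the published lists of maximal subgroups. Statements about maximality and conjugacy are taken from \cite{LPS} for alternating groups, from \cite[Chapter 8]{BHR} and \cite[Chapter 3]{KL} for classical groups, from \cite[Tables 5.1 and 5.2]{LSS} and \cite{Malle} for exceptional groups, and from \cite{Atlas} for individual small groups. The only base size results that we quote in the proof are in Proposition \ref{p:finite}. They concern finitely many groups, and their proofs in the cited sources involve computer calculations.
\end{remk}

\begin{remk}\label{r:credit}
The closest precedent for Theorem \ref{t:lie} is due to Burness, Guralnick and Saxl \cite[Theorem 8]{BGS}. Working with simple algebraic groups in characteristic other than $2$, they use a regular unipotent element to study bases for the centraliser of an involution that inverts a maximal torus. Their result is applied to the simple groups $G_2(q)$ in \cite{BGL1}, with a separate argument of Burness and Guralnick for even $q$. Vdovin \cite[Lemmas 9--11]{Vdovin} uses opposite Borel subgroups to intersect Borel normalisers, and he removes field and graph automorphisms by placing a primitive field element at one node of the diagram, as we do. What we add is Lemma \ref{l:key}, which links these ideas and holds in every characteristic and over every field.
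\end{remk}

\section{Groups of Lie type acting on subsystem subgroups}\label{s:lie}

\subsection{Set-up}\label{ss:setup}

Let $G_0 = O^{p'}(\bar{G}_{\sigma})$ be a finite simple group, where $\bar{G}$ is a simple algebraic group of adjoint type over $K = \bar{\F}_p$ and $\sigma$ is a Steinberg endomorphism. Put $A = \Aut(G_0)$. Fix a maximal torus $\bar{T}$, with root system $\Phi$, simple roots $\Delta = \{r_1, r_2, \ldots\}$ in Bourbaki's numbering, root elements $u_r(\lambda)$ and opposite Borel subgroups $\bar{B}^{\pm} = \bar{T}\bar{U}^{\pm}$. We write $X^g = g^{-1}Xg$.

Call an endomorphism $d$ of $\bar{G}$ \emph{standard} if it is a product of the usual field and graph endomorphisms. Then there is a permutation $r \mapsto r'$ of $\Delta$ and there are integers $i(r)$ such that
\[
d(u_{\pm r}(\lambda)) = u_{\pm r'}(\lambda^{p^{i(r)}}) \qquad (r \in \Delta).
\]
We take $\sigma$ to be standard. Let $D \leqs A$ be the group induced by the standard endomorphisms commuting with $\sigma$. By \cite[Section 2.5]{GLS}, we have $A = \bar{G}_{\sigma}D = G_0\bar{T}_{\sigma}D$, and the resulting extension of an element of $A$ to $\bar{G}$ is unique up to powers of $\sigma$. Thus $A$ permutes the $\sigma$-stable subgroups of $\bar{G}$, and the elements fixing both $\bar{B}^{+}$ and $\bar{B}^{-}$ are those of $\bar{T}_{\sigma}D$.

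For $u \in \bar{U}^{\pm}$ and $r \in \Delta$, let $c_r(u)$ be the parameter of $u_{\pm r}$ when $u$ is written as a product of root elements, one for each root. The map $c = (c_r)_{r \in \Delta}$ is a homomorphism from $\bar{U}^{\pm}$ onto $K^{\Delta}$, and
\begin{equation}\label{e:coord}
c_r(tut^{-1}) = r(t)^{\pm 1}c_r(u), \qquad c_{r'}(d(u)) = c_r(u)^{p^{i(r)}}
\end{equation}
for $t \in \bar{T}$ and $d$ standard. The kernel of $c$ is connected, so by the Lang--Steinberg theorem every $\sigma$-fixed tuple is $c(u)$ for some $u \in \bar{U}^{\pm}_{\sigma} \leqs G_0$.

We say that $u$ is \emph{regular} if $c_r(u) \ne 0$ for all $r \in \Delta$. Regular elements of $\Lie(\bar{U}^{\pm})$ are defined likewise, using the root space decomposition. The following fact is well known.

\begin{lem}\label{l:reg}
A regular element of $\bar{U}^{+}$ lies in no Borel subgroup other than $\bar{B}^{+}$. A regular element of $\Lie(\bar{U}^{+})$ lies in the Lie algebra of no Borel subgroup other than $\bar{B}^{+}$.
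\end{lem}

\begin{proof}
By the Bruhat decomposition, every Borel subgroup is $\bar{B}^{+}$-conjugate to $w\bar{B}^{+}w^{-1}$ for some $w$ in the Weyl group, and conjugation by $\bar{B}^{+}$ preserves regularity. The group $\bar{U}^{+} \cap w\bar{B}^{+}w^{-1}$ and the corresponding intersection of Lie algebras involve only the roots in $\Phi^{+} \cap w\Phi^{+}$. If either contains a regular element, then $\Delta \subseteq w\Phi^{+}$ and so $w=1$.
\end{proof}

\subsection{The action}\label{ss:action}

For the rest of this section, $G_0$ and $k$ are as in Table \ref{tab:main}. Define
\[
\Psi = \{ r \in \Phi \,:\, {\rm ht}(r) \equiv 0 \ ({\rm mod}\ k)\}, \qquad \bar{M} = \la \bar{T},\, u_r(\lambda) \,:\, r \in \Psi,\, \lambda \in K \ra
\]
and let $\Omega$ be the set of $G_0$-conjugates of $\bar{M}$. Since $\Psi$ is a closed subsystem, $\bar{M}$ is a connected reductive group with root system $\Psi$.

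\begin{lem}\label{l:action}
The group $\bar{M}$ is $\sigma$-stable, $A$ acts on $\Omega$, and $N_{G_0}(\bar{M})$ is a maximal subgroup of $G_0$ of the type given in Table \ref{tab:main}.
\end{lem}

\begin{proof}
Standard endomorphisms preserve heights, and hence $\bar{M}$, apart from the graph endomorphisms for $(\Phi,p) = (B_2,2)$, $(G_2,3)$ and $(F_4,2)$. In the first case $\Psi$ is empty, and in the second the two positive roots $r_1+r_2$ and $3r_1+r_2$ of $\Psi$ are interchanged, so $\bar{M}$ is still preserved. In the third case $\sigma$ is a field endomorphism, while $\Psi$ and its image have type $A_2\tilde{A}_2$. They are therefore conjugate under the Weyl group, whose elements have representatives in $G_0$. As $A = G_0\bar{T}_{\sigma}D$, the first two assertions follow.

For linear, unitary and symplectic groups, let $v_1, \ldots, v_n$ be the usual ordered basis of weight vectors of the natural module. Then $\bar{M}$ consists of the elements preserving each of the $k$ spaces $\la v_i \,:\, i \equiv j \ ({\rm mod}\ k) \ra$, and the form, if there is one, pairs $v_i$ with $v_{n+1-i}$. In types $B_m$ and $D_m$, we have $\pm e_i \pm e_j \in \Psi$ exactly when $i-j$ is even, and a short root $\pm e_i$ is in $\Psi$ exactly when $m-i$ is odd. In types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, the lists of roots show that $\Psi$ has type $A_1\tilde{A}_1$, $A_2\tilde{A}_2$, $A_1A_5$, $A_7$ and $D_8$, respectively. Taking account of the action of $\sigma$ on $\Psi$, we obtain the types in the table. Under the stated conditions these subgroups are maximal in $G_0$, by \cite{BHR,KL,LSS}.
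\end{proof}

So every $G$ with $G_0 \leqs G \leqs A$ is faithful and primitive on $\Omega$, and it is enough to find a base of size at most three for $A$.

\subsection{Construction of a base}\label{ss:base}

The next two lemmas are stated for $\bar{U}^{+}$; by symmetry they also hold for $\bar{U}^{-}$.

\begin{lem}\label{l:key}
Let $x \in \bar{U}^{+}_{\sigma}$ be regular. If $g \in A$ fixes $\bar{M}$ and $\bar{M}^x$, then $g$ fixes $\bar{B}^{+}$.
\end{lem}

\begin{proof}
First assume $k \ne p$. Let $\zeta \in K^{\times}$ have order $k$ and choose $\theta \in \bar{T}$ with $r(\theta) = \zeta$ for all $r \in \Delta$. Then $\theta$ lies in $Z = Z(\bar{M}) \leqs \bar{T}$. The subgroup $\la Z, Z^x \ra$ of $\bar{B}^{+}$ is $g$-invariant, so it is also contained in $g(\bar{B}^{+})$. It contains $v = \theta^{-1}\theta^x \in \bar{U}^{+}$, which is regular because $c(v) = (1-\zeta^{-1})c(x)$. Hence $g(\bar{B}^{+}) = \bar{B}^{+}$ by Lemma \ref{l:reg}.

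If $k=p$, we argue in the same way in $\mathfrak{g} = \Lie(\bar{G})$. Here $(\Phi,p)$ is not $(B_2,2)$, $(G_2,3)$ or $(F_4,2)$. So $g$ is induced by an algebraic automorphism composed with a field endomorphism, and this map acts semilinearly on $\mathfrak{g}$, compatibly with the adjoint action. Since $\bar{G}$ is adjoint, there exists $h \in \Lie(\bar{T})$ on which the differential of every simple root takes the value $1$. The roots in $\Psi$ vanish on $h$, so $h$ lies in the fixed space $C_{\mathfrak{g}}(\bar{M}) \subseteq \Lie(\bar{T})$. The subspace $C_{\mathfrak{g}}(\bar{M}) + C_{\mathfrak{g}}(\bar{M}^x)$ of $\Lie(\bar{B}^{+})$ is $g$-invariant and contains $\Ad(x^{-1})h-h \in \Lie(\bar{U}^{+})$. This element has simple root coordinates $c_r(x)$, so it is regular and Lemma \ref{l:reg} applies again.
\end{proof}

For $j \geqs 1$, let $\bar{U}_j$ be the product of the root subgroups of height at least $j$. Thus $\bar{U}_1 = \bar{U}^{+}$ and $\bar{U}_2 = \ker c$.

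\begin{lem}\label{l:norm}
If $k$ does not divide $j$ and $u \in \bar{U}_j$ normalises $\bar{M}$, then $u \in \bar{U}_{j+1}$.
\end{lem}

\begin{proof}
We have $[u,\bar{T}] \leqs \bar{M} \cap \bar{U}_j \leqs \bar{U}_{j+1}$, since $\Psi$ has no root of height $j$. But $\bar{T}$ fixes no nontrivial element of $\bar{U}_j/\bar{U}_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lie}]
Take $x \in \bar{U}^{+}_{\sigma}$ with $c(x) = (1, \ldots, 1)$ and take $y \in \bar{U}^{-}_{\sigma}$ regular. Suppose $g \in A$ fixes
\[
\bar{M}, \quad \bar{M}^x, \quad \bar{M}^y.
\]
By Lemma \ref{l:key}, $g$ fixes $\bar{B}^{+}$ and $\bar{B}^{-}$, so $g = td$ with $t \in \bar{T}_{\sigma}$ and $d \in D$. The elements $g(x)x^{-1}$ and $g(y)y^{-1}$ normalise $\bar{M}$, so Lemma \ref{l:norm} with $j=1$ shows that $g$ fixes $c(x)$ and $c(y)$. Since $d$ fixes $c(x)$, it follows from \eqref{e:coord} that $r(t)=1$ for all $r \in \Delta$, and thus $t=1$. Therefore $g$ lies in
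\[
E = \{ d \in D \,:\, \mbox{$d$ fixes $\bar{M}$ and $c(y)$} \}.
\]

Next we specify $y$. Choose $s \in \Delta$, moved by the corresponding diagram symmetry if $G_0$ is twisted or has a graph automorphism. The values $c_s(u)$ with $u \in \bar{U}^{-}_{\sigma}$ form a finite field $F$. Let $c_s(y)$ be a generator of $F^{\times}$, and let $c_r(y)=1$ for all $r$ outside the $\sigma$-orbit of $s$.

If $G_0$ is twisted, then $D$ consists of field automorphisms and acts faithfully on $F$, so $E=1$. Suppose $G_0$ is untwisted. If $q>2$, then $c_s(y)$ is the only entry of $c(y)$ different from $1$, so an element of $E$ fixes $s$ and has trivial field part. Hence $E=1$, except that $|E| \leqs 2$ in type $D_4$. If $q=2$, then $|D| \leqs 2$ because $\Omega_8^{+}(2)$ is excluded. For $F_4(2)$ we have $E=1$, as the graph automorphism sends $r_2+2r_3 \in \Psi$ to $r_2+r_3 \notin \Psi$.

We are done unless $E = \la \tau \ra$ for a graph automorphism $\tau$ of order $2$, and $G_0$ is untwisted of type $A_m$ $(m \geqs 5)$, $D_m$ or $E_6$. In these cases we adjust $x$. Put $j=3$ if $k=2$, and $j=2$ otherwise. There is a root $r$ of height $j$ that is moved by $\tau$. Let $u = u_r(1)$ and note that $c(xu) = c(x)$. If $\tau$ fixed both $\bar{M}^x$ and $\bar{M}^{xu}$, then $\bar{M}$ would be normalised by
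\[
(\tau(x)x^{-1})^{-1} \cdot \tau(xu)(xu)^{-1} = x\,\tau(u)u^{-1}x^{-1} \in \bar{U}_j \setminus \bar{U}_{j+1},
\]
contrary to Lemma \ref{l:norm}. So one of $x$ and $xu$ gives a base.
\end{proof}

\section{Almost simple groups}\label{s:as}

We now deal with the groups not covered by Theorem \ref{t:lie}. As before, $G_0 \leqs G \leqs A = \Aut(G_0)$.

\subsection{Preliminaries}\label{ss:prel}

Part (i) of the following result is contained in the main theorem of \cite{BOW}, and part (ii) in \cite[Theorem 2]{Bur}.

\begin{prop}\label{p:finite}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] If $G_0$ is sporadic, then $\beta(G) \leqs 3$.
\item[{\rm (ii)}] For the following pairs, $H = N_G(H_0)$ is a soluble maximal subgroup of $G$ and $b(G,H) \leqs 3$:
\[
\begin{array}{c|cccccc}
G_0 & {\rm L}_3(3) & {\rm L}_3(4) & {\rm L}_4(3) & {\rm U}_4(3) & \Omega_8^{+}(2) & {}^2F_4(2)' \\ \hline
H_0 & 13{:}3 & 3^2{:}Q_8 & S_4 \times S_4 & 2.(A_4 \times A_4).4 & 3^4{:}2^3.S_4 & 5^2{:}4A_4
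\end{array}
\]
\end{itemize}
\end{prop}

We will twice use the classical device of forming a commutator of small support, which goes back to Jordan and Bochert. For any subgroup $H$ and element $x$ of a group,
\begin{equation}\label{e:comm}
h \in H \cap H^x \;\Longrightarrow\; x^hx^{-1} = h^{-1}(xhx^{-1}) \in H.
\end{equation}
If $x^hx^{-1}$ has too many fixed points to be a nontrivial element of $H$, then $h$ centralises $x$.

\subsection{Alternating groups}\label{ss:alt}

As in \cite[Section 2]{BGL2}, we regard two partitions as the rows and columns of an array. Our third partition is different, and it works for all $a \geqs b \geqs 3$ at once.

\begin{lem}\label{l:part}
Suppose $a \geqs b \geqs 3$, or $b=2$ and $a \geqs 4$. Then there are three partitions of a set of size $ab$ into $a$ blocks of size $b$ whose common stabiliser in $S_{ab}$ is trivial.
\end{lem}

\begin{proof}
Assume $b \geqs 3$. Partition the set
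\[
\{(i,j) \in (\mathbb{Z}/a\mathbb{Z})^2 \,:\, j-i \in \{0,1,\ldots,b-1\}\}
\]
into its rows $P_i$, and into its columns $Q_j$. Mark the points $z_0 = (0,1)$ and $z_i = (i,i)$ for $i \ne 0$, and let the third partition have blocks $R_i = (P_i \setminus \{z_i\}) \cup \{z_{i+1}\}$. The block $R_i$ meets $P_i$ in $b-1 \geqs 2$ points and $P_{i+1}$ in the single point $z_{i+1}$. So if $g$ preserves the three partitions, then there exists $e$ such that $g(P_i) = P_{i+e}$ and $g(z_i) = z_{i+e}$ for all $i$. The only marked points sharing a column are $z_0$ and $z_1$, whence $\{e,e+1\} = \{0,1\}$ and $e=0$. Now $g$ fixes every row and every $Q_j$ with $j \ne 0$, so it also fixes $Q_0$ and $g=1$.

For $b=2$, take the partitions of $\mathbb{Z}/2a\mathbb{Z}$ with blocks $\{2i,2i+1\}$ and $\{2i-1,2i\}$, respectively. Form the third from the first by replacing $\{0,1\}$, $\{2,3\}$, $\{4,5\}$ with $\{0,2\}$, $\{1,5\}$, $\{3,4\}$. An element $g$ preserving all three is a symmetry of the $2a$-cycle fixing the proper arc $\{0, \ldots, 5\}$, so it is the identity or $i \mapsto 5-i$. It also fixes $\{3,4\}$, the only block common to the second and third partitions, and thus $g=1$.
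\end{proof}

\begin{prop}\label{p:alt}
If $G_0 = A_n$ and $G \not\cong S_6$, then $\beta(G) \leqs 3$.
\end{prop}

\begin{proof}
The groups $A_5$, $S_5$ and $A_6$ are primitive on $2$-sets, with base $\{1,2\}$, $\{2,3\}$, $\{3,4\}$. The groups $A_7$, $S_7$ and $A_8$ are primitive on $3$-sets, with base $\{1,2,3\}$, $\{3,4,5\}$, $\{1,5,6\}$. The groups ${\rm PGL}_2(9)$, ${\rm M}_{10}$ and ${\rm P\Gamma L}_2(9)$ are primitive on the $2$-subsets of the projective line, with base $\{0,\infty\}$, $\{0,1\}$, $\{0,\lambda\}$ for any $\lambda \in \F_9 \setminus \F_3$.

For the other groups of composite degree, write $n=ab$ with $b$ the least prime divisor of $n$. Then $(S_b \wr S_a) \cap G$ is maximal in $G$ and Lemma \ref{l:part} applies.

Finally, let $n \geqs 11$ be prime. The subgroup $H = {\rm AGL}_1(n) \cap G$ is maximal unless $G$ is $A_{11}$, $A_{17}$ or $A_{23}$, where we use the maximal subgroups ${\rm M}_{11}$, ${\rm P\Gamma L}_2(16)$ and ${\rm M}_{23}$ instead. A nontrivial element of $H$ fixes at most $f$ points, where $f = 1,3,5,7$ in the four cases. Set $\ell = 3,3,5,5$ accordingly, so that $2\ell < n-f$ and $2\ell-1>f$. Let
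\[
x = (1, \ldots, \ell), \qquad y = (\ell, \ldots, 2\ell-1), \qquad h \in H \cap H^x \cap H^y.
\]
A product of two $\ell$-cycles fixes more than $f$ points, so $h$ centralises $x$ and $y$ by \eqref{e:comm}. It therefore fixes $\ell$, the only point in both supports, and then all of $1, \ldots, 2\ell-1$. Hence $h=1$.
\end{proof}

\begin{prop}\label{p:s6}
We have $\alpha(S_6) \leqs 3$ and $\beta(S_6) = 4$.
\end{prop}

\begin{proof}
The stabilisers of $\{1,2\}$ and $\{2,3\}$ intersect in the pointwise stabiliser of $\{1,2,3\}$, which meets the sharply $3$-transitive maximal subgroup ${\rm PGL}_2(5)$ trivially. So $\alpha(S_6) \leqs 3$. The sets $\{i,i+1\}$ with $1 \leqs i \leqs 4$ form a base on $2$-sets, so $\beta(S_6) \leqs 4$.

Up to automorphisms, the faithful primitive actions of $S_6$ are on points, on $2$-sets and on partitions into two $3$-sets. The first has base size $5$. For three subsets to form a base, the six points must have distinct membership patterns. This needs at least $0+1+1+1+2+2=7$ incidences, and three $2$-sets provide only $6$. Lastly, three partitions into two blocks label the points by vectors in $\F_2^3$. If two labels coincide, then a transposition preserves each partition. Otherwise, the set of labels is $\F_2^3 \setminus \{u,v\}$ for some $u \ne v$, and translation by $u+v$ induces a nontrivial permutation preserving each partition.
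\end{proof}

\begin{rem}
James \cite{James} determined when the action on partitions has base size two. With his result, Lemma \ref{l:part} and the proof of Proposition \ref{p:s6} also recover the exact base sizes in \cite[Theorem 2]{BGL2}. The base size for arbitrary $a$ and $b$ was found by Morris and Spiga \cite{MS}.
\end{rem}

\subsection{Linear groups}\label{ss:linear}

\begin{prop}\label{p:linear}
If $G_0 = {\rm L}_n(q)$ and $n \geqs 5$ is prime, then $\beta(G) \leqs 3$.
\end{prop}

\begin{proof}
Identify the natural module with $\F_{q^n}$ and let $\mu$ generate $\F_{q^n}^{\times}$. The image $H_0$ of ${\rm \Gamma L}_1(q^n) \cap {\rm SL}_n(q)$ is maximal in $G_0$ and its $G_0$-class is $A$-invariant. Put $H = N_A(H_0)$, so that $H \cap {\rm P\Gamma L}_n(q)$ is the image of ${\rm \Gamma L}_1(q^n)$. Choose transvections $x$ and $y$ with centres $\F_q$ and $\F_q\mu$, such that $x$ fixes $\mu$ but $y$ does not fix $1$. It suffices to show that each $h \in H \cap H^x \cap H^y$ is trivial.

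Since $n$ is prime, the fixed space of a nontrivial map $v \mapsto \lambda v^{q^i}$ has dimension at most $1$, whereas a product of two transvections fixes a space of dimension at least $n-2$. The images of transvections form an $A$-invariant set, so \eqref{e:comm} shows that $h$ centralises the images of $x$ and $y$.

If $h \notin {\rm P\Gamma L}_n(q)$, then $h$ reverses inclusion of subspaces and interchanges the centre and axis of each of $x$ and $y$. This is impossible, as the centre of $y$ lies in the axis of $x$ but the centre of $x$ does not lie in the axis of $y$. Hence $h$ is induced by ${\rm \Gamma L}_1(q^n)$ and fixes both centres. As it fixes $\F_q$, it is induced by an automorphism of the field $\F_{q^n}$. As it fixes $\F_q\mu$, it then fixes every $1$-space $\F_q\mu^i$, so $h=1$.
\end{proof}

\subsection{Symplectic groups and Ree groups}\label{ss:symp}

For $q>2$ we repeat the argument of Section \ref{s:lie}, with a field automorphism in the role of $\theta$.

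\begin{prop}\label{p:subfield}
If $G_0$ is ${\rm Sp}_n(q)$ with $n \geqs 4$, or ${}^2F_4(q)$, where $q = 2^f>2$, then $\beta(G) \leqs 3$.
\end{prop}

\begin{proof}
In the notation of Section \ref{ss:setup}, we have $A = G_0D$ and $D$ is cyclic. Let $\phi \in D$ be a field automorphism of prime order. Then $A$ acts by conjugation on $\phi^{G_0}$, and the subfield subgroup $C_{G_0}(\phi)$ is maximal in $G_0$.

Let $\nu$ generate a normal basis of $\F_q$ over $\F_2$ and put $\lambda = \nu+\phi(\nu) \ne 0$. An automorphism of $\F_q$ fixing $\lambda$ preserves $\{\nu,\phi(\nu)\}$, so it is trivial or equal to $\phi$, and the latter requires $\phi^2=1$. Choose $x \in \bar{U}^{+}_{\sigma}$ and $y \in \bar{U}^{-}_{\sigma}$ with $c_r(x) = c_r(y) = \nu$ for one $r$ in each $\sigma$-orbit on $\Delta$. Then $v = x^{-1}\phi(x)$ and $w = y^{-1}\phi(y)$ are regular, with $c(v) = c(w)$, and their coordinates at the chosen nodes equal $\lambda$.

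Suppose $g \in A$ centralises $\phi$, $\phi^x = v\phi$ and $\phi^y = w\phi$. Then $g$ centralises $v$ and $w$, so $g = td$ with $t \in \bar{T}_{\sigma}$ and $d \in D$ by Lemma \ref{l:reg}. Comparing the coordinates of $g(v)$ and $g(w)$ via \eqref{e:coord}, we get $r(t) = r(t)^{-1}$ for all $r \in \Delta$. As $p=2$, this gives $t=1$.

If $g$ is a nontrivial field automorphism, then it fixes $\lambda$, so $g = \phi$ has order $2$ and $G_0$ is symplectic. But then $v = \phi(v) = v^{-1}$, which is absurd since $v$ has a single Jordan block of size $n \geqs 4$. If $g$ is not a field automorphism, then $G_0 = {\rm Sp}_4(q)$ and the two coordinates of $g(v)$ are $\lambda^{2^i}$ and $\lambda^{2^{i+1}}$ for some $i$. This forces $\lambda=1$, so $q=4$ and $g^2 = \phi$, a possibility that we have just excluded. Therefore $g=1$.
\end{proof}

\begin{prop}\label{p:sp2}
If $G_0 = {\rm Sp}_n(2)$ and $n \geqs 6$, then $\beta(G) \leqs 3$.
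\end{prop}

\begin{proof}
Here $G = G_0$. It acts primitively on the nondegenerate $d$-subspaces of the natural module $V$ when $0<d<n/2$ is even, and on the pairs $\{U,U^{\perp}\}$ of nondegenerate $4$-spaces when $n=8$.

For $n=6$, take a basis $v_1, \ldots, v_6$ whose Gram matrix is the adjacency matrix of the hexagon $123456$ with the chord $14$. This graph has three perfect matchings, so the form is nondegenerate. Let $U_i = \la v_{2i-1},v_{2i} \ra$ for $i=1,2,3$. The spaces
\[
U_1 \cap U_3^{\perp}, \quad U_2 \cap U_3^{\perp}, \quad U_3 \cap U_1^{\perp}, \quad U_3 \cap U_2^{\perp}, \quad U_1 \cap v_3^{\perp}, \quad U_2 \cap v_2^{\perp}
\]
are spanned by $v_2,v_3,v_5,v_6,v_1,v_4$, respectively, so the $U_i$ form a base.

Now let $n \geqs 8$ and put $m = \lfloor n/3 \rfloor$ and $d = n-2m$. Then $m \leqs d \leqs m+2$, and $d<n/2$ unless $n=8$. Write $V = U \perp (X \oplus Y)$, where $\dim U = d$ and $X$, $Y$ are totally isotropic $m$-spaces.

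We claim that some $t \in {\rm End}(U)$ of rank $m$ has trivial centraliser in ${\rm Sp}(U)$. On a symplectic space $\la u_1,u_2 \ra \perp \la u_3,u_4 \ra \perp \cdots$ of dimension at least $4$, define $J$ by $Ju_1=0$ and $Ju_i = u_{i-1}$. An isometry commuting with $J$ is a polynomial in $J$. It preserves $(\ker J^2)^{\perp} = \la u_3,u_4,\ldots \ra$, so this polynomial is constant and the isometry is trivial. Thus we can take $t = 1+J$ if $d=m$, and $t=J$ if $d=m+1$. If $d=m+2$, write $U = U_0 \perp P$ with $\dim P=2$. Let $t$ map $P$ injectively into $U_0$, and let it act on $U_0$ as $1+J$ if $m \geqs 4$, and as an idempotent of rank one if $m=2$. An isometry commuting with $t$ preserves $tU = U_0$ and is trivial on it. It then preserves $P$, and is trivial there too since $t|_P$ is injective. This proves the claim.

Choose a surjection $\xi: U \to X$ with kernel $\ker t$ and define $\eta: U \to Y$ by
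\[
(\xi u, \eta v) = (tu,v) \qquad (u,v \in U).
\]
Then $\ker \eta = U \cap (tU)^{\perp}$, so $\eta$ is surjective. The graphs $U_{\xi} = \{u+\xi u \,:\, u \in U\}$ and $U_{\eta}$ are isometric to $U$. If $g \in G$ fixes $U$, $U_{\xi}$ and $U_{\eta}$, then it fixes $U^{\perp}$ and commutes with $\xi$ and $\eta$, and hence with $t$. So $g$ is trivial on $U$, on $\xi U = X$ and on $\eta U = Y$, that is, $g=1$.

It remains to consider, for $n=8$, an element $g$ that merely preserves the three pairs of complements. Both graphs meet $U$ nontrivially, while they meet $U^{\perp}$ trivially and their orthogonal complements meet $U$ trivially. So $g$ either fixes all three spaces or sends each one to its orthogonal complement. In the latter case it maps the nondegenerate space $U \cap U_{\eta} = P$ to the totally isotropic space $U^{\perp} \cap U_{\eta}^{\perp} = Y$, a contradiction.
\end{proof}

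\subsection{The groups with socle ${\rm U}_4(2)$}\label{ss:u42}

Let $G_0 = {\rm U}_4(2) \cong \Omega_5(3) \cong {\rm PSp}_4(3)$, so that $A = G_0.2$ has order $51840$. We refer to the $1$-spaces of the natural modules $\F_4^4$ and $\F_3^5$ as \emph{unitary} and \emph{orthogonal} points. By \cite[p.~26]{Atlas}, the core-free maximal subgroups of $G$, for $G = G_0$ or $A$, are as follows:
\begin{itemize}
\item[(a)] subgroups of index $27$;
\item[(b)] stabilisers of orthogonal points, which form orbits of lengths $36$, $40$ and $45$, the second consisting of the singular points;
\item[(c)] stabilisers of the $40$ non-isotropic unitary points.
\end{itemize}
The subgroups of index $45$ are also the stabilisers of the isotropic unitary points.

\begin{lem}\label{l:points}
Any three unitary points are fixed by a nontrivial element of $G_0$, and so are any three orthogonal points.
\end{lem}

\begin{proof}
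Three unitary points lie in a hyperplane. This is fixed pointwise by a unitary transvection or a reflection of order $3$, and ${\rm PGU}_4(2) = G_0$.

Three orthogonal points lie in $W^{\perp}$ for some $2$-space $W$. The group of isometries that are trivial on $W^{\perp}$ has order at least $3$: it is $O(W)$ if $W$ is nondegenerate, and otherwise it contains an Eichler transformation of order $3$. This group embeds in $O_5(3)/\{\pm 1\} = A$, so it meets $G_0$ nontrivially.
\end{proof}

\begin{prop}\label{p:u42}
We have $\beta(G_0) = \beta(A) = \alpha(A) = 4$ and $\alpha(G_0) \leqs 3$.
\end{prop}

\begin{proof}
For the upper bounds we use the symplectic module $\F_3^4$, in which the stabilisers of $1$-spaces and totally isotropic $2$-spaces are maximal. There is a basis with $(v_i,v_j) = 1$ for all $i<j$, as this Gram matrix has Pfaffian $1$. A similarity $v_i \mapsto \lambda_iv_i$ has $\lambda_i\lambda_j$ independent of $i \ne j$, so it is scalar. Hence $\beta(G) \leqs 4$. Next let $P = \la e,f \ra$ be a nondegenerate plane and let $L$ be the graph of an anti-isometry $P \to P^{\perp}$, so $L$ is totally isotropic. An isometry fixing $\la e \ra$ and $\la f \ra$ acts on $P$ as $\pm 1$, and if it fixes $L$ then it acts on $P^{\perp}$ as the same scalar. Thus $\alpha(G_0) \leqs 3$.

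Since $27^3<|G_0|$, Lemma \ref{l:points} gives $\beta(G) \geqs 4$. Finally, suppose $H_1 \cap H_2 \cap H_3 = 1$ for maximal subgroups $H_i$ of $A$. All the indices are at most $45$, so $|H_i \cap H_j| \leqs 45$ whenever $i \ne j$. On the other hand, $|H_i \cap H_j| \geqs 48$ in each of the following situations.
\begin{itemize}
\item $|A:H_i| \leqs 27$. Indeed, $|H_j : H_i \cap H_j| \leqs 27$, and $|H_j|$ is either $1152 = 2^7 \cdot 3^2$ or at least $1296$.
\item $H_i$ and $H_j$ are both of type (c). Here $|H_i| = 1296$, and the other non-isotropic points split into $12$ perpendicular and $27$ non-perpendicular ones.
\item $H_i$ and $H_j$ are both of type (b), and $H_i$ has index $36$ or $40$. The point fixed by $H_i$ is perpendicular to $15,10,15$ (respectively $9,13,18$) points of the three orbits in (b). So $H_i$, which has order $1440$ (respectively $1296$), has no orbit on orthogonal points longer than $30$ (respectively $27$).
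\end{itemize}
It follows that every $H_i$ is of type (b) or (c), that at least two are of type (b), and that all those of type (b) have index $45$. So all three are stabilisers of unitary points, contrary to Lemma \ref{l:points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:s6} and \ref{p:u42} give the assertions for $G \cong S_6$ and for $G_0 \cong {\rm U}_4(2) \cong {\rm PSp}_4(3)$. For every other $G$ we must show that $\beta(G) \leqs 3$. If $G_0$ is sporadic or alternating, this is Proposition \ref{p:finite}(i) or \ref{p:alt}; the latter includes ${\rm L}_2(5)$, ${\rm L}_2(9) \cong {\rm Sp}_4(2)'$ and ${\rm L}_4(2)$. If $G_0$ is ${\rm L}_2(7) \cong {\rm L}_3(2)$ or ${\rm L}_2(11)$, then $G \leqs {\rm PGL}_2(q)$ and any three points of the projective line form a base. Each remaining simple group of Lie type, including the Tits group, is covered up to isomorphism by Theorem \ref{t:lie} or by one of Propositions \ref{p:finite}(ii), \ref{p:linear}, \ref{p:subfield} and \ref{p:sp2}.
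\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Series, vol. 407, Cambridge University Press, 2013.

\bibitem{Bur} T.C. Burness, \emph{Base sizes for primitive groups with soluble stabilisers}, Algebra Number Theory \textbf{15} (2021), 1755--1807.

\bibitem{BGL1} T.C. Burness, M. Garonzi and A. Lucchini, \emph{On the minimal dimension of a finite simple group} (with an appendix by T.C. Burness and R.M. Guralnick), J. Combin. Theory Ser. A \textbf{171} (2020), 105175.

\bibitem{BGL2} T.C. Burness, M. Garonzi and A. Lucchini, \emph{Finite groups, minimal bases and the intersection number}, arXiv:2009.10137.

\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, \emph{On base sizes for algebraic groups}, J. Eur. Math. Soc. \textbf{19} (2017), 2269--2341.

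\bibitem{BOW} T.C. Burness, E.A. O'Brien and R.A. Wilson, \emph{Base sizes for sporadic simple groups}, Israel J. Math. \textbf{177} (2010), 307--333.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Mathematical Surveys and Monographs, vol. 40, Amer. Math. Soc., 1998.

\bibitem{James} J.P. James, \emph{Partition actions of symmetric groups and regular bipartite graphs}, Bull. London Math. Soc. \textbf{38} (2006), 224--232.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series, vol. 129, Cambridge University Press, 1990.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{A classification of the maximal subgroups of the finite alternating and symmetric groups}, J. Algebra \textbf{111} (1987), 365--383.

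\bibitem{LSS} M.W. Liebeck, J. Saxl and G.M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{65} (1992), 297--325.

\bibitem{Malle} G. Malle, \emph{The maximal subgroups of ${}^2F_4(q^2)$}, J. Algebra \textbf{139} (1991), 52--69.

\bibitem{MS} J. Morris and P. Spiga, \emph{On the base size of the symmetric and the alternating group acting on partitions}, arXiv:2102.10428.

\bibitem{Vdovin} E.P. Vdovin, \emph{On the intersection of solvable Hall subgroups in finite simple exceptional groups of Lie type}, arXiv:1303.0936.

\end{thebibliography}

\end{document}
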